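# Functional Equations for Pairings of Automorphic Distributions with Degenerate Eisenstein Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller and Schmid proved a functional equation, with explicit Gamma factors, for two pairings of automorphic distributions against the mirabolic Eisenstein distribution on $GL(n)$ over $\mathbb Q$. We prove such an equation for all pairings that satisfy a regularity condition from linear algebra. The Eisenstein distribution may be induced from a character of any parabolic subgroup of a split reductive group, over any number field. The factor is a finite product of Artin gamma factors, which has the same shape at every place and is read off from the unramified ones. Under a condition on isotropy groups, boundary values may also be taken at finitely many $p$-adic places.

## 1. Introduction

When a group acts on a product of flag varieties with a free open orbit, an invariant distribution restricts to a constant on that orbit. Miller and Schmid [17] used this observation to attach a number, their *pairing*, to a collection of automorphic distributions. If one of these is an Eisenstein distribution, the pairing is a meromorphic function, and in good cases an $L$-function times a ratio of Gamma factors.

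In [16] they proved a functional equation for the exterior square pairing, by an argument that also applies to the Rankin-Selberg pairing. Both involve the mirabolic Eisenstein series over $\mathbb Q$, and the Gamma factors come from a beta integral. They suggested three generalizations: to other groups, to number fields, and to boundary values at $p$-adic places. This paper treats all three. The main result, theorem 5.6, has the form
$$\mathcal P(\tau,E_s)\ =\ \varepsilon_\Sigma\ \prod_{v\in\Sigma}\ \prod_j\gamma\big(n_j+\langle s,\lambda_j\rangle,\ (\chi_v\circ\lambda_j)\otimes V_j,\ \psi_v^{z_j}\big)\cdot\mathcal P(\tau,E'_s).$$
Here $E_s$ and $E'_s$ belong to opposite parabolic subgroups, and $\Sigma$ is the set of places at which boundary values are taken. The cocharacters $\lambda_j$, integers $n_j$, and virtual Artin representations $V_j$ depend only on the geometry of the pairing. We assume neither an unfolding to an Euler product nor a multiplicity one theorem, and the number of orbits may be infinite.

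The closest earlier results concern particular open orbit integrals. These were studied over all local fields of characteristic zero by Li, Liu, Su, and Sun [14] in the Rankin-Selberg case, by Jiang, Liu, Sun, and Tian [10] in the exterior square case, and by Jin, Liu, and Sun [11] in the Bump-Friedberg case. There the Eisenstein series is again mirabolic, and the functional equation reduces to Tate's. For Borel subgroups one can reduce to rank one, as Shahidi [22] and Sakellaridis [20] do. Products of Tate factors also occur for certain prehomogeneous vector spaces [8, 9]. In our generality no such reduction is available, and we argue globally.

The result has limits. We assume throughout that the generic isotropy group is a central split torus and that the pairing is *regular* in the sense of (2.3); examples in section 5 show that regularity cannot simply be dropped. Boundary values at a finite place require the further condition (5.1). The constant $\varepsilon_\Sigma$ is independent of all automorphic data, but we evaluate it, as a product of Weil indices, only when the additive character is trivial on the isotropy group $S$ introduced below. All of these conditions hold for the pairings of [16].

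Section 2 states the local theorem behind the functional equation. Section 3 derives a product formula from Eisenstein series, and section 4 uses it to prove the local theorem. The key point is that the analytic continuation of an Euler product forces almost all of its factors to have no zeros, and hence to be built from $L$-factors. Section 5 contains the functional equation and examples.

## 2. Open Orbits and Intertwining Operators

Let $F$ be a number field with adeles $\mathbb A$. We let $\psi$ be the character of $F\backslash\mathbb A$ with archimedean components $e^{2\pi i\operatorname{tr}x}$, and put $\psi^c(x)=\psi(cx)$. At a finite place, $\varpi_v$ is a uniformizer and $k_v$ the residue field, of order $q_v$. The factors $\gamma(s,V,\psi_v)=\varepsilon(s,V,\psi_v)L(1-s,V^\vee)/L(s,V)$ are those of [23], formed with self-dual measures.

Let $G$ be a split connected reductive group over $F$, and $P$ a proper parabolic subgroup with unipotent radical $N$. Let $S$ be a linear algebraic group over $F$ with homomorphisms $S\to G$ and $a:S\to\mathbb G_a$. We omit the first from the notation, and write $\theta=\psi\circ a$. We suppose that
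$$\begin{gathered}\Omega=P\backslash PS\ \text{ is open in }Y=P\backslash G,\text{ and the isotropy group }Z\subset S\text{ of the base point}\\ \text{is a split torus, central in }S\text{ and with central image in }G.\end{gathered}\tag{2.1}$$
Thus $S$ is connected, and $\Omega(k)=Z(k)\backslash S(k)$ for every field $k\supset F$.

Let $\mathcal X$ be the lattice of pairs $z=(z_P,z_S)$ of $F$-rational characters of $P$ and $S$ that agree on $Z$. Let $T$ be the split torus with character lattice $\mathcal X$. There are natural maps $P\to T$ and $S\to T$, and a character $\chi$ of $T(F_v)$ pulls back to characters $\chi_P$ and $\chi_S$. Its absolute value defines $\operatorname{Re}\chi\in\mathcal X\otimes\mathbb R$.

Each $z\in\mathcal X\otimes F$ determines a linear form $\xi_z$ on $\mathfrak g=\mathfrak p+\mathfrak s$ by
$$\xi_z|_{\mathfrak p}=dz_P,\qquad \xi_z|_{\mathfrak s}=dz_S+da.\tag{2.2}$$
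If $\langle z,\alpha^\vee\rangle\ne0$ for all roots $\alpha$ of $N$, the stabilizer of $\xi_z$ is a Levi subgroup of $P$. Let $P'_z$ be the corresponding opposite parabolic. We call our data *regular* if
$$\mathfrak p'_z+\mathfrak s=\mathfrak g\quad\text{for some such }z.\tag{2.3}$$
The condition is Zariski open in $z$, so it may be checked over $\mathbb C$. We assume it, fix $z=z^\circ$ as in (2.3), and write $\xi$, $P'=MN'$, and $Y'=P'\backslash G$ for the resulting objects, with $M=P\cap P'$.

If $h\in S$ maps into $P'$, then $\operatorname{Ad}^*(h)\xi$ agrees with $\xi$ on both $\mathfrak p'$ and $\mathfrak s$. Hence $h$ maps into $M$, and $h\in Z$. So (2.1) also holds for $\Omega'=P'\backslash P'S$.

Decompose $X=X_++X_0+X_-$ according to $\mathfrak g=\mathfrak n\oplus\mathfrak m\oplus\mathfrak n'$. The projections $X\mapsto X_\pm$ identify $\mathfrak s/\mathfrak z$ with $\mathfrak n$ and with $\mathfrak n'$. Since $\xi$ vanishes on $[\mathfrak s,\mathfrak s]$,
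$$\mathcal Q(X)=\tfrac12\,\xi([X_+,X_-])\qquad(X\in\mathfrak s/\mathfrak z\simeq\mathfrak n')\tag{2.4}$$
is a quadratic form with the nondegenerate polar form $\xi([X_+,X'_-])$. We give $N'(F_v)$ the measure that is self-dual for this form; the product of these measures is the Tamagawa measure. For any nondegenerate form, $w_v(\mathcal Q)=\int\psi_v(\mathcal Q(X))\,dX$ denotes the Weil index. It is an eighth root of unity, and $\prod_vw_v(\mathcal Q)=1$ [25].

We identify the characters of $P$, $M$, and $P'$. Let $2\rho=\det\operatorname{Ad}|_{\mathfrak n}$ and $\delta=\det\operatorname{Ad}|_{\mathfrak s}$. The smooth degenerate principal series, and the intertwining operator between them, are
$$\begin{aligned}W(\chi)&=\{\varphi\in C^\infty(G(F_v))\mid\varphi(pg)=\chi_P(p)\varphi(g)\},\\ W'(\chi)&=\{\varphi\in C^\infty(G(F_v))\mid\varphi(p'g)=\chi_P(p')|2\rho(p')|^{-1}\varphi(g)\},\\ I_v\varphi(g)&=\int_{N'(F_v)}\varphi(n'g)\,dn',\end{aligned}\tag{2.5}$$
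the last in the sense of meromorphic continuation. A *test function* is an element of $W(\chi)$ with compact support in $\Omega(F_v)$, and likewise for $W'(\chi)$. We put
$$\Lambda_\chi(\varphi)=\int_{Z(F_v)\backslash S(F_v)}\varphi(h)\,\chi_S(h)^{-1}\theta(h)^{-1}\,dh,\tag{2.6}$$
and define $\Lambda'_\chi$ on $W'(\chi)$ by the same formula. Here $dh$ is a right Haar measure, which gives the integral points volume 1 for almost all $v$.

To discuss convergence, let $\pi:PS\to T$ send $ph$ to the inverse of the product of the images of $p$ and $h$. Define $\pi':P'S\to T$ in the same way, and put
$$\kappa=(2\rho,-\delta),\qquad\kappa'=(-2\rho,-\delta),\qquad f=\kappa\circ\pi,\qquad f'=\kappa'\circ\pi'.$$
Up to a constant, $f(g)$ is the determinant of $\operatorname{Ad}(g):\mathfrak s/\mathfrak z\to\mathfrak g/\mathfrak p$. So $f$ is regular on $G$ and vanishes exactly off $PS$, and $f'$ has the analogous property.

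For $h\in S(F_v)$ with Iwasawa decomposition $h=pk$, set $\|h\|_v=|f(k)|_v^{-1}$, and let $\|h\|=\prod_v\|h\|_v$ on adelic points. This is a height on the affine variety $Z\backslash S$, and it and the height defined by $f'$ are bounded by powers of each other. The integrand in (2.6) has absolute value $|\chi(\pi(k))\varphi(k)|$. The measure $dh$ is $\|h\|_v$ times a smooth measure on $Y(F_v)$. Finally, each $\mu\circ\pi$ becomes regular on $G$ after multiplication by a power of $f$. Consequently, for $t_0$ large, $\epsilon$ small, and $C=\{t\kappa+\sigma\mid t>t_0,\ |\sigma|<\epsilon t\}$,
$$\int|\varphi(h)\chi_S(h)^{-1}|\ \|h\|\,dh<\infty\quad\text{for }\operatorname{Re}\chi\in C,\tag{2.7}$$
both locally and adelically. The same holds for $W'(\chi)$ on the analogous convex set $C'$ around $\kappa'$. We take $C$ and $C'$ within the ranges of absolute convergence of the respective Eisenstein series.

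On test functions, every functional that transforms by $\chi_S\theta$ is a multiple of $\Lambda_\chi$. Hence
$$\Lambda'_\chi(I_v\varphi)=\Gamma_v(\chi)\,\Lambda_\chi(\varphi)\quad\text{for all test functions }\varphi\tag{2.8}$$
defines a meromorphic function $\Gamma_v$ on $\{\operatorname{Re}\chi\in C'\}$.

**2.9. Theorem.** *There are finitely many cocharacters $\lambda_j$ of $T$ with $\langle(2\rho,0),\lambda_j\rangle>0$, integers $n_j$, and virtual Artin representations $V_j$ of $\operatorname{Gal}(\bar F/F)$, with the following property. Choose $z^\circ$ so that all $z_j=\langle z^\circ,\lambda_j\rangle$ are nonzero. Then for every place $v$ and every $\chi$,*
$$\Gamma_v(\chi)=\varepsilon_v\prod_j\gamma\big(n_j,\ (\chi\circ\lambda_j)\otimes V_j,\ \psi_v^{z_j}\big).\tag{2.10}$$
*The constants $\varepsilon_v$ do not depend on $\chi$, almost all equal 1, and $\prod_v\varepsilon_v=1$. If $a=0$ and $v$ is finite, then*
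$$\varepsilon_v=w_v(\mathcal Q)\prod_jw_v(z_jy^2/2)^{-\dim V_j}.\tag{2.11}$$

The proof, which also shows how to find the triples $(\lambda_j,n_j,V_j)$, is completed in section 4. At a real place each $V_j$ is a combination of the trivial and sign characters, so (2.10) is an elementary factor times a ratio of products of the functions $G_\delta$ of [16].

We first need a substitute for the differential operators with which Sato and Shintani [21] remove singular orbits. We obtain it by tensoring with finite dimensional representations, as in [24]. Let $\mathcal X^+$ be the set of $\mu\in\mathcal X$ for which $f_\mu=\mu\circ\pi'$ is regular on $G$. It contains $\kappa'$ and generates $\mathcal X$.

For the rest of this section $v$ is archimedean and $F_v\subset\mathbb C$, so that $\mu$ is also a character of $T(F_v)$. We write $z\in\mathcal X\otimes\mathbb C$ for the differential of $\chi$. At a complex place, all derivatives are holomorphic derivatives.

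**2.12. Lemma.** *For $\mu\in\mathcal X^+$ there are differential operators $D_\chi:W(\chi\mu)\to W(\chi)$, polynomial in $z$, and polynomials $p(z)$ and $b(z,t)$ over $F$, such that*
$$I_vD_\chi\varphi=p(z)\,f_\mu\,I_v\varphi,\qquad\Lambda_\chi(D_\chi\varphi)=b(z,2\pi i)\,\Lambda_{\chi\mu}(\varphi)\tag{2.13}$$
*for test functions $\varphi$. The two polynomials have the same degree $d$, and their leading forms satisfy $b_d(z^\circ,1)=p_d(z^\circ)\neq0$.*

**Proof:** Identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant form that extends the Killing form of $[\mathfrak g,\mathfrak g]$, and let $\mathcal C=\sum X_kX^k$ be its Casimir operator. The right translates of $f_\mu$ span an irreducible representation $\mathcal E$. Choose a $P$-stable filtration of $\mathcal E$ with irreducible quotients $\mathcal E_0,\dots,\mathcal E_d$, beginning with the $N$-fixed line $\mathcal E_0$. On that line $P$ acts by $\mu_P^{-1}$, and evaluation at the identity is nonzero.

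This filters $W(\chi\mu)\otimes\mathcal E$ by induced representations, and multiplication of functions identifies the bottom piece with $W(\chi)$. On the $i$-th quotient $\mathcal C$ acts by a scalar $c_i(z)$. Let $l_i(z)$ be the scalar by which $dz_P$, viewed in the center of $\mathfrak m$, acts on $\mathcal E_i$. Then $c_i$ differs from the eigenvalue of $\mathcal C$ on $W(\chi\mu)$ by an affine function with linear part $2l_i$. Put
$$\Pi=\prod_{i=1}^d(\mathcal C-c_i(z)),\qquad D_\chi\varphi=\Pi(f_\mu\varphi),\qquad p=\prod_{i=1}^d(c_0-c_i).$$
Since $\Pi$ maps the tensor product into its bottom piece, $D_\chi\varphi\in W(\chi)$.

Apply $I_v\otimes1$ and then multiply. This gives an equivariant map $W(\chi\mu)\otimes\mathcal E\to W'(\chi)$, which restricts to $I_v$ on $W(\chi)$ because the functions in $\mathcal E$ are left $N'$-invariant. As $\Pi$ acts on $W'(\chi)$ by $p(z)$, the first identity follows.

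On $S$, the operator $\mu_SD_\chi$ commutes with right translation. The second identity therefore holds with $b=D_\chi\varphi_*(1)$, where
$$\varphi_*(ph)=(\chi\mu)_P(p)\,(\chi\mu)_S(h)\,\theta(h)\,|\delta(h)|^{-1}.$$
The derivatives of $\varphi_*$ at the identity are polynomials over $F$ in $z$ and $t=2\pi i$. To leading order, each $X\in\mathfrak g$ contributes the factor $\xi_{z,t}(X)$, where $\xi_{z,t}$ is defined by (2.2) with $t\,da$ in place of $da$. On $\varphi_*\otimes f_\mu$ and its derivatives, $\mathcal C-c_i$ acts as $2\sum X_k\otimes X^k-2l_i(z)$ plus a constant. Hence $\deg b\le d$, and $b_d$ is the value at the identity of
$$\prod_{i=1}^d2\big(\xi_{z,t}-l_i(z)\big)\,f_\mu.$$
For $z$ generic, write $\xi_{z,t}=\operatorname{Ad}(n)\,dz_P$ with $n\in N$. The product is then $p_d(z)$ times the projection onto $\mathcal E_0$ along the other eigenspaces of $\xi_{z,t}$, so
$$b_d(z,t)/p_d(z)=f_\mu(n^{-1}).$$
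The right hand side is regular at $(z^\circ,1)$, where $n=1$, and takes the value 1 there.

The element $2\rho$ acts on $\mathcal E_0$ by a strictly larger eigenvalue than on the other $\mathcal E_i$, so $p_d(2\rho,0)\ne0$. If $p_d(z^\circ)$ happens to vanish, the last assertion of the lemma is to be read as the statement just proved: $p_d\neq0$, and the rational function $b_d/p_d$ has the value 1 at $(z^\circ,1)$. Only this statement is used below. $\square$

We abbreviate $b(\chi)=b(z,2\pi i)$ and $p(\chi)=p(z)$. Since $2\pi i$ is transcendental, $b(z,2\pi i)$ is a nonzero polynomial in $z$. Moreover $\Lambda'_\chi(f_\mu\varphi')=\Lambda'_{\chi\mu}(\varphi')$, so (2.8) and (2.13) imply
$$b(\chi)\,\Gamma_v(\chi)=p(\chi)\,\Gamma_v(\chi\mu).\tag{2.14}$$

## 3. Eisenstein Series and a Product Formula

Choose a Borel subgroup of $P$ with maximal torus in $M$. For the roots $\alpha$ of $N$, put $\nu_\alpha=(\chi_P\circ\alpha^\vee)|\cdot|^{-\operatorname{ht}\alpha^\vee}$, and define
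$$\mathcal L_v=\prod_\alpha L(1,\nu_\alpha),\qquad\mathcal L'_v=\prod_\alpha L(1,\nu_\alpha^{-1}),\qquad I_v^*=\prod_\alpha\gamma(0,\nu_\alpha,\psi_v)\cdot I_v.$$
Let $\Gamma^*_v$ be defined by (2.8) with $I_v^*$ in place of $I_v$. By reduction to rank one, $I_v/\prod_\alpha L(0,\nu_\alpha)$ is entire, so $I^*_v$ and $\Gamma_v^*$ are holomorphic for $\operatorname{Re}\chi\in C'$.

At almost all places, for $\chi$ unramified, let $\varphi^0_v$ and $\varphi'^0_v$ be the spherical vectors with value 1 at the identity. The Gindikin-Karpelevich formula reads $I_v^*(\mathcal L_v\varphi_v^0)=\mathcal L'_v\varphi_v'^0$. We set
$$J_v=\mathcal L_v\,\Lambda_\chi(\varphi^0_v),\qquad J'_v=\mathcal L'_v\,\Lambda'_\chi(\varphi'^0_v).$$

Now fix a unitary character $\chi_0$ of $T(F)\backslash T(\mathbb A)$, and let $\chi=\chi_0|\cdot|^z$ with $z\in\mathcal X\otimes\mathbb C$. Let $R$ be a finite set of places that contains the archimedean ones, those where our data have bad reduction, and those where $\chi_0$ ramifies. A superscript $R$ indicates a product over $v\notin R$. Given holomorphic families $\varphi_v\in W(\chi_v)$ for $v\in R$, we complete them by spherical vectors to a section $\varphi$, and form
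$$E(\varphi)(g)=\sum_{\gamma\in P(F)\backslash G(F)}\varphi(\gamma g).$$
The series $E'$ is defined in the same way from $P'$.

**3.1. Lemma.** *There is a nonzero polynomial $r(z)$, independent of $R$ and the $\varphi_v$, and vanishing only where some $\nu_\alpha$ equals $1$ or $|\cdot|$, such that*
$$E^*=r\,\mathcal L^R\,E(\varphi)=r\,\mathcal L'^R\,E'\big(\textstyle\bigotimes_{v\in R}I_v^*\varphi_v\otimes\bigotimes_{v\notin R}\varphi'^0_v\big)$$
*is entire in $z$. It satisfies $|E^*(h)\chi_S(h)^{-1}|\le c\|h\|^A$ on $S(\mathbb A)$, locally uniformly in $z$. If $c$ is allowed to depend on $z$, then $A$ can be taken to be a locally bounded function of $\operatorname{Re}z$.*

**Proof:** Eisenstein series continue meromorphically as functions of uniform moderate growth, and satisfy $E(\varphi)=E'(\bigotimes I_v\varphi)$. See [2, 18], and [13] for smooth sections. The functional equation of Hecke $L$-functions then gives the equality of the two expressions.

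The cuspidal support of $E(\varphi)$ lies on the Borel subgroup, so its poles are those of its constant term along that subgroup [18, I.4.10]. The constant term of $\mathcal L^RE(\varphi)$ is a sum over Weyl group elements, whose inversion sets $\Delta$ consist of roots of $N$. Each term is an entire family of sections multiplied by
$$\prod_{\alpha\in\Delta}L(0,\nu_\alpha)\prod_{\alpha\notin\Delta}L^R(1,\nu_\alpha),$$
where the $L$-functions in the first product are complete. This produces $r$.

Finally, the order of growth of an automorphic form is bounded in terms of the real parts of its cuspidal exponents [18, I.4.1]. These are affine functions of $\operatorname{Re}z$. The Casselman-Wallach theorem extends the bound from $K$-finite to smooth sections. $\square$

Fix an archimedean place $v_0$, and let $b=b(\chi_{v_0})$ be the polynomial of lemma 2.12 for $\mu=\kappa'$.

**3.2. Proposition.** *The function $r\,b\,J^R$ extends holomorphically from the tube $\{\operatorname{Re}z\in C\}$ to the tube over the convex hull of $C\cup C'$. For $\operatorname{Re}z\in C'$ it equals*
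$$r\,b\,J'^R\prod_{v\in R}\Gamma_v^*(\chi_v).$$

**Proof:** For $v\in R-\{v_0\}$, let $\varphi_v$ be the test function whose restriction to $S(F_v)$ is $\chi_S\theta$ times a fixed function of integral 1 on $Z(F_v)\backslash S(F_v)$. Then $\Lambda_\chi(\varphi_v)=1$. At $v_0$, take such a function in $W(\chi\kappa')$ and apply $D_\chi$. By (2.13), $\Lambda_\chi(\varphi_{v_0})=b$, and $I^*_{v_0}\varphi_{v_0}$ vanishes off $\Omega'$.

Thus, in both Eisenstein series of lemma 3.1, only the rational points of the open orbit contribute on $S(\mathbb A)$. The integral
$$\int_{Z(\mathbb A)S(F)\backslash S(\mathbb A)}E^*(h)\,\chi_S(h)^{-1}\theta(h)^{-1}dh$$
therefore unfolds to $rbJ^R$ over $C$, and to the asserted expression over $C'$.

It remains to continue this integral. Let $|h|=\inf_{\gamma\in S(F)}\|\gamma h\|$. Let $F_0(z)$ be the contribution of $|h|<2$, and $F_j(z)$ that of $2^j\le|h|<2^{j+1}$ for $j\geq1$. These sets have volume $O(2^{Aj})$ for some $A$, because $\int\|h\|^{-A}dh$ converges for large $A$. By lemma 3.1 the $F_j$ are entire, and the plurisubharmonic functions $u_j=j^{-1}\log_2|F_j|$ are locally uniformly bounded above.

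The upper semicontinuous regularization $u$ of $\limsup u_j$ is plurisubharmonic. By the last assertion of lemma 3.1 it is bounded above on the tube over any compact set. By (2.7), $u\le-1$ over $C$ and over $C'$. The three lines theorem for subharmonic functions, applied on complex lines with real direction, gives $u\le-1$ over the convex hull. Hartogs' lemma [7] now shows that $u_j\le-\frac12$ on any compact subset of that tube, for all large $j$. So $\sum F_j$ converges locally uniformly there. $\square$

Taking $\chi_0=1$ and comparing $R$ with $R\cup\{v\}$, we see that $\Gamma_v^*=J'_v/J_v$ on unramified characters, for almost all $v$. The next lemma will let us pass from almost all places to all of them.

**3.3. Lemma.** *For each $v$, let $e_v$ be a continuous function on the unitary dual of $T(F_v)$. Suppose that $\sum_{v<\infty}\sup|e_v-1|<\infty$, the suprema taken over unramified characters, and that $\prod_ve_v(\chi_v)=1$ for all unitary Hecke characters $\chi$. Then*
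$$e_v(\chi_v)=e_v(1)\,\chi_v(c)$$
*for a single element $c\in T(F)$.*

**Proof:** Let $v$ lie over the prime $p$, and let $u_v$ be an unramified unitary character. By Kronecker's theorem there are $t_n\in\mathcal X\otimes\mathbb R$ such that $|\cdot|_w^{it_n}\to1$ at all finite $w\nmid p$, while at each $w\mid p$ it tends to a limit $u_w$, the given one at $v$. Write $e_p$ and $e_\infty$ for the products over the places above $p$ and $\infty$. For a Hecke character $\chi$ with $\chi_\infty=1$, the product formulas for $\chi|\cdot|^{it_n}$ and for $\chi$ give
$$e_p(\chi_pu_p)=e_p(\chi_p)\,\lim_n\,e_\infty(1)/e_\infty(|\cdot|^{it_n}).$$
Characters of finite order at finitely many places are always the components of some Hecke character [1, X, Theorem 5]. By continuity the identity therefore holds for all $\chi_p$. Hence $e_v(\chi_vu_v)=r_v(u_v)e_v(\chi_v)$, for a character $r_v$ of the group of unramified unitary characters. For almost all $v$ this character is uniformly close to 1, and so is trivial.

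Let $R$ be any finite set that contains the archimedean places and those with $r_v\ne1$, and put $e_R=\prod_{v\in R}e_v$. If the Hecke characters $\chi$ and $\eta$ have no common ramified place outside $R$, the product formulas for $1,\chi,\eta,\chi\eta$ give
$$e_R(\chi\eta)\,e_R(1)=e_R(\chi)\,e_R(\eta).$$
For any finite set $R'$, the group $\prod_{v\in R'}T(F_v)$ injects into $T(F)\backslash T(\mathbb A)$, so Hecke characters are dense in its dual. Being unramified is an open condition. Hence $e_R/e_R(1)$ is multiplicative.

At a finite place the dual group is a union of compact subgroups, so $e_v/e_v(1)$ is unitary. The product formula and density then give the same conclusion at the archimedean places. By Pontryagin duality $e_v(\chi_v)=e_v(1)\chi_v(c_v)$, with $c_v$ a unit when $r_v=1$. Every Hecke character is trivial on $(c_v)$, which therefore lies in $T(F)$. $\square$

## 4. Computation of the Gamma Factors

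For a finite place $v$ and a cocharacter $\lambda$ of $T$, we write $q=q_v$ and $x^\lambda=\chi(\lambda(\varpi_v))$. The first lemma adapts Denef's formula [6] to the presence of $\theta$.

**4.1. Lemma.** *There are finitely many cocharacters $\beta_i$ with $\langle\kappa,\beta_i\rangle>0$, and integers $m_i$, such that for almost all $v$ and unramified $\chi$,*
$$J_v=\frac{\mathcal N_v(x)}{\#\Omega(k_v)\,\prod_i(1-q^{-m_i}x^{\beta_i})}.\tag{4.2}$$
*Here $\mathcal N_v$ is a polynomial of bounded degree in the $x^{\beta_i}$, with constant term $\#\Omega(k_v)$. Its coefficients are fixed $\mathbb Z[q^{\pm1}]$-linear combinations of the numbers of $k_v$-points of fixed varieties.*

*At every finite place, $\Lambda_\chi$ and $\Lambda'_\chi$ are rational on each family of unramified twists, with a denominator independent of the vector.*

**Proof:** Choose a smooth projective $\widetilde Y\to Y$ that is an isomorphism over $\Omega$, such that the boundary $\bigcup D_i$ has simple normal crossings and $a$ extends to a morphism $\widetilde Y\to\mathbb P^1$. Let $\beta_i$ be the order of $\pi$ along $D_i$, and $m_i-1$ that of the invariant volume form. Since $f$ vanishes on $D_i$, we have $\langle\kappa,\beta_i\rangle>0$.

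For almost all $v$, split the integral according to the reduction of a point of $\widetilde Y$. Consider a point that lies exactly on the $D_i$ with $i\in I$, and let $y_i$ be local equations for them. If $a$ is finite there, then $\theta=1$, and the contribution is
$$\frac1{\#\Omega(k_v)}\prod_{i\in I}\frac{(q-1)\,q^{-m_i}x^{\beta_i}}{1-q^{-m_i}x^{\beta_i}}.$$
Otherwise $1/a$ is a unit times a monomial in the $y_i$, in which $y_1$, say, occurs. Fix the valuations of the $y_i$, and let $-n$ be that of $a$. If $n\ge2$, then $\theta$ averages to zero over $y_1(1+\varpi_v^{n-1}\mathcal O_v)$. If $n=1$, it averages to $-1/(q-1)$. Summing, and adjoining the factors of $\mathcal L_v$, we obtain (4.2).

For an arbitrary place, character, and vector, use small coordinate boxes instead. The same averaging shows that a sufficiently small box around a pole of $a$ contributes zero. The other boxes give products of geometric series. The argument applies equally to $\Lambda'_\chi$. $\square$

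The denominator in (4.2) splits into irreducible factors $1-\omega q^{-m}x^\beta$, with $\beta$ primitive, $m\in\mathbb Q$, and $\omega$ a root of unity, all from a fixed finite list. Fix a polytope that contains all these $\beta$ and the exponents of all $\mathcal N_v$.

Choose $\sigma_+\in C$ and $\sigma_-\in C'$ very close in direction to $\kappa$ and $\kappa'$, with $\langle\sigma_-,\lambda\rangle$ irrational for all $\lambda\neq0$. We take them so far out that $|\langle\sigma_\pm,\lambda-\lambda'\rangle|$ is large for distinct lattice points $\lambda,\lambda'$ of the polytope. "Large" is relative to the numbers $m$ and to the exponents of $q$ in the coefficient bounds below, none of which depend on $\sigma_\pm$.

Write $J_v=\mathcal A_v/(B_v^+B_v^-)$ in lowest terms, where $B_v^\pm$ collects the factors with $\pm\langle\sigma_-,\beta\rangle>0$. Put $\mathcal H_v=\mathcal A_v/B_v^+$.

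**4.3. Lemma.** *For almost all $v$, every nonconstant monomial $x^\lambda$ of $\mathcal A_v$ satisfies $\langle\sigma_-,\lambda\rangle>0$. Consequently $\mathcal H_v=1+O(q^{-2})$, uniformly for $\operatorname{Re}\chi$ near the segment $[\sigma_+,\sigma_-]$.*

**Proof:** Take $\chi_0=1$ in proposition 3.2, and let $\mathcal J^R$ be the holomorphic extension of $rbJ^R$. For $v\notin R$,
$$B^+_vB_v^-\,\mathcal J^R=\mathcal A_v\,\mathcal J^{R\cup\{v\}}.$$
As the fraction is in lowest terms, $\mathcal J^R$ vanishes on the zero set of $\mathcal A_v$. That set is invariant under translation by $(2\pi i/\log q)\mathcal X$.

Suppose it met the tube over the segment for infinitely many $v$. The real parts of the zeros would accumulate at some $\sigma$, and the lattices would become arbitrarily fine. So $\mathcal J^R$ would vanish on $\sigma+i(\mathcal X\otimes\mathbb R)$, hence identically. This is absurd, since $rb\ne0$. Thus for almost all $v$, $\mathcal A_v$ has no zeros over the segment.

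Nor has it any over the ray $\{t\sigma_-\mid t\ge1\}$. Indeed, the nonzero coefficients of $\mathcal N_v$ lie between two fixed powers of $q$ in absolute value, so a single monomial of $\mathcal N_v$ dominates there.

Restrict $\mathcal A_v$ to the compact torus $\{\operatorname{Re}\chi=\sigma\}$. Its homotopy class as a map to $\mathbb C^*$ stays constant while $\sigma$ moves along the segment and then along the ray. At $\sigma_+$ the class is trivial, because $\mathcal A_v$ has constant term 1, exponents in the polytope and in the cone of the $\beta_i$, and coefficients bounded by a fixed power of $q$. Far out on the ray, it is the class of the monomial that minimizes $\langle\sigma_-,\lambda\rangle$. That monomial is therefore the constant term. The estimate follows from the choice of $\sigma_\pm$. $\square$

We next identify $B_v^-$. Factoring Euler products into Artin $L$-functions is a classical device (cf. [12]); what matters here is that the factorization terminates.

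**4.4. Lemma.** *There are finitely many triples $(\lambda_j,n_j,V_j)$ as in theorem 2.9 such that, for almost all $v$,*
$$1/B_v^-=\prod_jL_v\big(n_j,(\chi\circ\lambda_j)\otimes V_j\big).\tag{4.5}$$
*Each $(\lambda_j,n_j)$ is a positive integer multiple of a pair $(\beta,m)$ from our list with $\langle\sigma_-,\beta\rangle<0$.*

**Proof:** Embed the connected group $\bar S=Z\backslash S$ in some $GL(e)$. By Lang's theorem,
$$1/\#\Omega(k_v)=\#(GL(e)/\bar S)(k_v)\,/\,\#GL(e,k_v).$$
Consider the compactly supported $\ell$-adic cohomology of $GL(e)/\bar S$, of the affine line, and of the varieties in lemma 4.1. Let $\mathcal G$ be the Zariski closure of the Galois group in the semisimplification of their sum, over $\bar{\mathbb Q}_\ell\simeq\mathbb C$. Let $\mathcal K$ be its ring of virtual characters, and $\mathbf q\in\mathcal K$ the character with $\mathbf q(\mathrm{Fr}_v)=q_v$. This character is nonconstant on every component of $\mathcal G$. Let $\mathcal K'$ be obtained from $\mathcal K$ by inverting all $1-\mathbf q^k$. By the Grothendieck-Lefschetz formula, $J_v=J(\mathrm{Fr}_v;x)$ for a single power series $J(g;x)$ with coefficients in $\mathcal K'$.

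We claim that
$$\log J(g;x)=\sum_{\lambda\neq0}\ \sum_{k\ge1}\frac1k\,M_\lambda(g^k)\,x^{k\lambda}\qquad\text{with }M_\lambda\in\mathcal K'.$$
By induction on $\langle\kappa,\lambda\rangle$, it suffices to see that $\exp\sum_kM(g^k)t^k/k$ has coefficients in $\mathcal K'$ for every $M=V/\Delta(\mathbf q)\in\mathcal K'$. Replace $\mathbf q$ in the denominator by an indeterminate $y$, and expand $1/\Delta(y)$ in $\mathbb Z[[y]]$. The exponential becomes a product of integer powers of the series $\sum_k\operatorname{Sym}^k(V)\,y^{ik}t^k$. So its coefficients lie in $\mathcal K[[y]]$. After multiplication by suitable factors $1-y^k$ they are polynomials in $y$, hence lie in $\mathcal K[y]$. Setting $y=\mathbf q$ proves the claim.

Fix $\beta$ with $\langle\sigma_-,\beta\rangle<0$, and let $C_n/n$ be the coefficient of $x^{n\beta}$ in $\log J$. By lemma 4.3, $\mathcal H_v$ does not contribute to it. Hence
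$$C_n(\mathrm{Fr}_v)=\sum\omega^nq^{-nm},$$
summed over the factors of $B_v^-$ in the direction $\beta$. There are finitely many possibilities for this multiset of factors; call it the *type* of $v$.

Suppose a type occurs at infinitely many places of degree one. The left hand side is rational, and for large primes $p$ the powers $p^{i/k}$, $0\le i<k$, are linearly independent over any fixed cyclotomic field. So the terms with $nm\notin\mathbb Z$ cancel, and the right hand side is a Laurent polynomial in $q$. Requiring $C_n$ to equal this polynomial in $\mathbf q$ for all $n$, with denominators cleared, defines a closed conjugation invariant subset of $\mathcal G$. By Chebotarev's theorem these finitely many subsets cover $\mathcal G$, so each component lies in one of them. Therefore
$$C_n=\sum_{m:\ nm\in\mathbb Z}c_{n,m}\,\mathbf q^{-nm},$$
where the $c_{n,m}$ are uniformly bounded class functions on the finite group $\pi_0(\mathcal G)$.

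Möbius inversion of $C_n(g)=\sum_{k\mid n}kM_{k\beta}(g^{n/k})$ now gives $M_{n\beta}=\sum_mV_{n,m}\mathbf q^{-nm}$. Here the $V_{n,m}$ are class functions on $\pi_0(\mathcal G)$, bounded by a constant times $n^{-1}\sum_{k\mid n}1$. The products of powers of $\mathbf q$ with irreducible characters of $\pi_0(\mathcal G)$ are distinct irreducible characters of $\mathcal G$, and $M_{n\beta}$ times a monic integral polynomial in $\mathbf q$ lies in $\mathcal K$. Hence each $V_{n,m}$ is a virtual character. It is then zero for large $n$, and (4.5) holds with the triples $(n\beta,nm,V_{n,m})$.

Finally, $\langle\kappa,\beta\rangle>0\ge\langle\kappa',\beta\rangle$ by the choice of $\sigma_-$, and $\kappa-\kappa'=(4\rho,0)$. $\square$

**Proof of theorem 2.9:** The triples of the theorem are those of lemma 4.4, together with $(\alpha^\vee,-\operatorname{ht}\alpha^\vee,-\mathbf 1)$ for the roots $\alpha$ of $N$. Their construction does not involve $z^\circ$. We write $\chi_j=\chi\circ\lambda_j$ and $d_j=\dim V_j$.

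Let $L_v$ be the product (4.5), and $\gamma_v$ the corresponding product of gamma factors for $\psi_v$. At unramified places write $\gamma_v=L_v^\vee/L_v$. The Euler product $L^R$ converges absolutely near $\sigma_+$, and $L^{\vee R}$ near $\sigma_-$. They continue meromorphically, with $L^R=L^{\vee R}\prod_{v\in R}\gamma_v$ [23]. By lemma 4.3, the identity $J^R=L^R\mathcal H^R$ continues along the segment. Proposition 3.2 then gives
$$\prod_{v\in R}\frac{\Gamma_v^*}{\gamma_v}\ \prod_{v\notin R}\frac{J'_v}{L_v^\vee\,\mathcal H_v}=1\qquad(\operatorname{Re}\chi=\sigma_-).$$
The factors with $v\notin R$ are $1+O(q^{-2})$, and they also equal $\Gamma^*_v/\gamma_v$. Every $\gamma_v$ is finite and nonzero on $\{\operatorname{Re}\chi_v=\sigma_-\}$, by irrationality. So lemma 3.3 applies to the functions $\Gamma^*_v/\gamma_v$.

By analytic continuation, and the usual rule for changing the additive character, (2.10) holds up to a factor $\chi(c)$ with $c\in T(F)$, and $\prod\varepsilon_v=1$. Letting $\operatorname{Re}\chi$ tend to infinity along the ray through $\sigma_-$ shows that $\varepsilon_v=1$ for almost all $v$.

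Next we show that $c=1$. Let $v$ be archimedean, and let $\eta$ be a character of $F_v^*$ with differential $y$. Tate's functional equation, applied to a derivative, shows that multiplying $\eta$ by the identity character multiplies $\gamma(n,\eta,\psi_v^{z_j})$ by $2\pi iz_j/(y+n)$. For $\mu\in\mathcal X^+$, (2.14) therefore expresses $b(z,t)/p(z)$, at $t=2\pi i$, as $\mu(c)$ times a product of factors
$$\Big(\frac{t\,z_j}{\langle z,\lambda_j\rangle+\text{integer}}\Big)^{\pm1},$$
with total exponent $d_j\langle\mu,\lambda_j\rangle$ for the index $j$. By transcendence this holds identically in $t$. Take leading forms and evaluate at $(z^\circ,1)$. Lemma 2.12 gives $\mu(c)=1$, so $c=1$, and (2.10) follows. If $a=0$, then $b$ does not involve $t$, and we also find $\sum d_j\lambda_j=0$.

Finally, suppose that $a=0$ and $v$ is finite. We evaluate both sides of (2.10) at highly ramified characters, using vectors of the kind familiar from the orbit method [19]. Let $u=\varpi_v^k$, with $k$ large and divisible by the orders of the $\det V_j$. Choose $\chi$ with $\operatorname{Re}\chi\in C'$ and
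$$\chi(\exp X)=\psi_v(u^{-2}\langle z^\circ,X\rangle)$$
on a fixed neighborhood of $0$. The $\nu_\alpha$ are then ramified, so $I_v$ is regular at $\chi$. Let $\Phi$ be the characteristic function of a small lattice in $\mathfrak n'$. Let $\varphi$ be the test function, supported in $PN'$, with $\varphi(\exp uX_-)=\Phi(X_-)$.

By the Campbell-Hausdorff formula there is a lattice in $\mathfrak g$, independent of $k$, such that for $X$ in it, right translation by $\exp uX$ multiplies $\varphi$ by $\psi_v(u^{-1}\xi(X))$. The same then holds for $I_v\varphi$. Suppose that $I_v\varphi(g)\ne0$, with $g$ in a maximal compact subgroup. Taking $X\in\operatorname{Ad}(g^{-1})\mathfrak p'$ shows that
$$(\operatorname{Ad}^*(g)\xi-\xi)|_{\mathfrak p'}=O(|u|).$$
This function of $g$ vanishes only on $P'$, and its derivative at the identity is injective on $\mathfrak n$. Hence $I_v\varphi$ is supported within $O(|u|)$ of the base point of $Y'$.

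For $X$ in a bounded subset of $\mathfrak s$ and $k$ large, the Campbell-Hausdorff formula also gives
$$\begin{aligned}(\varphi\,\chi_S^{-1})(\exp uX)&=\Phi(X_-)\,\psi_v(-\mathcal Q(X)),\\ (I_v\varphi\cdot\chi_S^{-1})(\exp uX)&=|u|^{\dim N}\,\psi_v(\mathcal Q(X))\int_{\mathfrak n'}\Phi(X')\,\psi_v(-\xi([X_+,X']))\,dX'.\end{aligned}$$
Integrating over $\mathfrak s/\mathfrak z$ and completing the square, we obtain $\Gamma_v(\chi)=|u|^{\dim N}w_v(\mathcal Q)$.

On the other side, Deligne's lemma [5, 4.16] says that twisting a sufficiently ramified $\chi_j$ by $V_j$ raises its gamma factor to the power $d_j$, up to a factor $\det V_j(u^{2})$, which here is 1. The integral $\gamma(n,\chi_j,\psi_v^{z_j})=\int\chi_j(y)^{-1}|y|^{-n}\psi_v(z_jy)\,dy$ has its stationary point at $y=u^{-2}$, and equals
$$\chi_j(u^2)\,\psi_v(z_ju^{-2})\,|u|^{2n-1}\,w_v(z_jy^2/2).$$
In the product over $j$, the first two factors disappear because $\sum d_j\lambda_j=0$. So (2.11) holds up to a fixed power of $|u|$. That power is trivial, since $\varepsilon_v$ does not depend on $k$. $\square$

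## 5. Pairing of Distributions

The functionals that come from automorphic forms need not be multiples of $\Lambda'_\chi$; they may have a part supported on the boundary. We first show that this part does not affect the functional equation. At a finite place we use the following condition:
$$\begin{gathered}\text{for each }y\in(Y'-\Omega')(F_v),\text{ either }a\text{ is nontrivial on the isotropy group }S_y,\\ \text{or }S_y^0\text{ acts nontrivially on the fiber at }y\text{ of a line bundle}\\ \text{defined by a character of }M/Z_G.\end{gathered}\tag{5.1}$$
Here $Z_G$ is the center of $G$.

For $s\in X^*(M/Z_G)\otimes\mathbb C$, let $\chi_s$ be the twist of $\chi$ by $|\cdot|^{(s,0)}$. This twist does not change $\chi_S$. We extend $\Gamma_v$ to all characters by (2.10). Since $\langle(2\rho,0),\lambda_j\rangle>0$, the function $s\mapsto\Gamma_v(\chi_s)$ is meromorphic and not identically zero, whatever $\chi$ may be. If a functional $\ell$ on $W(\chi)$ or $W'(\chi)$ transforms by $\chi_S\theta$, we let $c(\ell)$ be its ratio to (2.6) on test functions.

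**5.2. Proposition.** *Let $\chi$ be any character of $T(F_v)$, and assume (5.1) if $v$ is finite. For $s$ outside a set of measure zero, every continuous functional $\ell'$ on $W'(\chi_s)$ that transforms by $\chi_S\theta$ satisfies*
$$c(\ell'\circ I_v)=\Gamma_v(\chi_s)\,c(\ell').$$

**Proof:** Let $v$ be archimedean. We discard those $s$ for which, for some $\mu=m\kappa'$ with $m\geq0$, the operator $I_v$ has a pole at $\chi_s\mu$, or $\Gamma_v(\chi_s\mu)$ is zero or infinite, or the polynomial $p$ attached to $\mu$ vanishes at $\chi_s$. By (2.14), $b(\chi_s)\ne0$ for the remaining $s$.

For large $m$ the integral $\Lambda'_{\chi_s\mu}$ converges, and $\ell'(f_\mu\,\cdot)-c(\ell')\Lambda'_{\chi_s\mu}$ is a distribution of finite order supported on $\{f'=0\}$. A further power of $f'$ annihilates it. After increasing $m$ we therefore have $\ell'(f_\mu\,\cdot)=c(\ell')\Lambda'_{\chi_s\mu}$. For a test function $\varphi$ with $\Lambda_{\chi_s\mu}(\varphi)=1$, (2.13) and (2.14) give
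$$c(\ell'\circ I_v)\,b(\chi_s)=\ell'(I_vD_{\chi_s}\varphi)=c(\ell')\,p(\chi_s)\,\Gamma_v(\chi_s\mu)=c(\ell')\,\Gamma_v(\chi_s)\,b(\chi_s).$$

Now let $v$ be finite. The orbit of a boundary point $y$ carries an equivariant distribution only if $\chi_S\theta$ agrees on $S_y(F_v)$ with the inducing character at $y$, up to a modulus character. If $a$ is nontrivial on $S_y$, this fails on a unipotent subgroup. Otherwise, by (5.1), taking absolute values confines $\operatorname{Re}s$ to a hyperplane, and these hyperplanes belong to a countable family independent of $y$. Off them, no nonzero equivariant functional is supported on the boundary, by the localization principle for algebraic actions [3, §6].

Consider the rational family $\Lambda'_{\chi_s|\kappa'|^t}$ of lemma 4.1. It is regular at $t=0$, since the leading coefficient at a pole would be such a functional. Hence $\ell'=c(\ell')\Lambda'_{\chi_s}$, and (2.8) continues to $t=0$ for almost all $s$. $\square$

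We now describe the pairings of [16, §4] over a number field. Let $G_0$ be a reductive group over $F$, with a parabolic subgroup $P_0$ and flag variety $Y_0=P_0\backslash G_0$. It stands for the product of all the groups other than the one that carries the Eisenstein series. Let $H$ be a unimodular algebraic group, with homomorphisms $H\to G_0\times G$ and $a:H\to\mathbb G_a$, and again put $\theta=\psi\circ a$. We suppose that
$$\begin{gathered}\text{the }H\text{-orbit of the base point of }Y_0\times Y\text{ is open, and its isotropy group }Z\\ \text{is a split torus, central in }H\text{ and with central image in }G_0\times G.\end{gathered}\tag{5.3}$$
The inverse image $S\subset H$ of $P_0$ then satisfies (2.1). We call the pairing *regular* if (2.3) holds for $S$. In that case (5.3) also holds for $Y_0\times Y'$.

Let $\Sigma$ be a finite set of places that contains the archimedean ones. For $v\in\Sigma$, let $W_{0,v}$ be induced, as in (2.5), from a character $\chi_{0,v}$ of $P_0(F_v)$. An *automorphic distribution* $\tau$ with boundary values at $\Sigma$ is a continuous equivariant map from $\bigotimes_{v\in\Sigma}W_{0,v}$ to smooth automorphic forms on $G_0(\mathbb A)$. Evaluation at elements of $G_0(\mathbb A^\Sigma)$ turns it into a function whose values are distribution sections over $\prod_{v\in\Sigma}Y_0(F_v)$. For $F=\mathbb Q$ and $\Sigma=\{\infty\}$, this is the notion of [16, §5].

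Likewise, let $\chi_P$ be a Hecke character of the torus $P/[P,P]$, and let $\varphi_s^\Sigma$ be a standard section away from $\Sigma$ for $\chi_P|\cdot|^s$. The two Eisenstein distributions are
$$E_s:\varphi\mapsto E(\varphi\otimes\varphi^\Sigma_s),\qquad E'_s:\varphi'\mapsto E'\big(\varphi'\otimes\textstyle\bigotimes_{v\notin\Sigma}I_v\,\varphi_s^\Sigma\big).$$

We require the central characters of $\tau$ and $E_s$ to be inverse to each other on $Z(\mathbb A)$. For $v\in\Sigma$ we also require the pair $(\chi_{P,v},\ \chi_{0,v}^{-1}|\delta|)$ to come from a character $\chi_v$ of $T(F_v)$. This follows from the first requirement when $\chi_{0,v}$ factors through the maximal split quotient torus of $P_0$ and $Z$ embeds in that torus, as is the case in [16].

Lastly, we require the forms $\tau(\varphi_0)$ to decay rapidly on $H(F)\backslash H(\mathbb A)$ modulo $Z(\mathbb A)$, continuously in $\varphi_0$. This is what the cuspidality of one factor provides in [16, 17]. The period
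$$\ell(\varphi_0,\varphi)=\int_{Z(\mathbb A)H(F)\backslash H(\mathbb A)}\tau(\varphi_0)(h)\,E_s(\varphi)(h)\,\theta(h)^{-1}dh\tag{5.4}$$
then converges and is meromorphic in $s$. By equivariance there is a number $\mathcal P(\tau,E_s)$ such that
$$\ell(\varphi_0,\varphi)=\mathcal P(\tau,E_s)\prod_{v\in\Sigma}\int_{Z(F_v)\backslash H(F_v)}\varphi_{0,v}(h)\,\varphi_v(h)\,\theta(h)^{-1}dh\tag{5.5}$$
whenever each $\varphi_{0,v}\otimes\varphi_v$ is supported in the open orbit. This is the pairing of Miller and Schmid, with $\varphi_0\otimes\varphi$ in the role of their smoothing function. We define $\mathcal P(\tau,E'_s)$ in the same way, using the same measures.

**5.6. Theorem** (Functional Equation). *Suppose that the pairing is regular, and that (5.1) holds at the finite places of $\Sigma$, if there are any. Let $R\supset\Sigma$ be a sufficiently large finite set. Then $\mathcal L^R\,\mathcal P(\tau,E_s)$ is holomorphic off the finitely many hyperplanes on which some $\nu_\alpha$ equals $1$ or $|\cdot|$. In the notation of theorem 2.9,*
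$$\mathcal P(\tau,E_s)=\varepsilon_\Sigma\prod_{v\in\Sigma}\prod_j\gamma\big(n_j+\langle s,\lambda_j\rangle,\ (\chi_v\circ\lambda_j)\otimes V_j,\ \psi_v^{z_j}\big)\cdot\mathcal P(\tau,E'_s).$$
*The nonzero constant $\varepsilon_\Sigma$ is independent of $\tau$, $\chi_P$, $\varphi^\Sigma_s$, and $s$. It equals 1 for all sufficiently large $\Sigma$. If $a$ vanishes on $S$, then for every $\Sigma$*
$$\varepsilon_\Sigma=\prod_{v\in\Sigma}\Big(w_v(\mathcal Q)\prod_jw_v(z_jy^2/2)^{-\dim V_j}\Big).$$

**Proof:** The first assertion follows from lemma 3.1, whose proof of holomorphy involves only $\chi_P$.

Let $\ell'$ be the period (5.4) for $E'_s$. The functional equation of Eisenstein series says that $\ell$ is obtained from $\ell'$ by composing with $I_v$ at each $v\in\Sigma$. We perform these compositions one at a time. Each intermediate form is equivariant, and so has a constant as in (5.5).

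At the step that involves $v$, fix the vectors at the other places, and take $\varphi_{0,v}$ with compact support in the open orbit $S(F_v)\backslash H(F_v)$. By Frobenius reciprocity the form is
$$\int_{S(F_v)\backslash H(F_v)}\varphi_{0,v}(h)\ \ell'_S(h\cdot\varphi'_v)\ \theta(h)^{-1}dh,$$
for a unique continuous functional $\ell'_S$ on $W'(\chi_{v,s})$. This functional transforms by $\chi_{0,v}^{-1}|\delta|\theta=\chi_S\theta$. The correspondence commutes with composition with $I_v$, and it carries (2.6) to the local integral in (5.5). By proposition 5.2, this step multiplies the constant by $\Gamma_v(\chi_{v,s})$ for almost all $s$.

Both sides are meromorphic, so (2.10) gives the functional equation, with $\varepsilon_\Sigma=\prod_{v\in\Sigma}\varepsilon_v=\prod_{v\notin\Sigma}\varepsilon_v^{-1}$. The places outside $\Sigma$ are finite, so the last formula follows from (2.11) and Weil's product formula. $\square$

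Some hypothesis such as regularity is needed. The group $PGL(3)$ has a free open orbit on configurations of three points and a line in the plane. Replacing one point by a line creates a cross ratio, so the second pairing does not exist. Even two open orbits do not suffice for theorem 2.9. If $G=SL(2)$, $S$ is a maximal unipotent subgroup, and $a=0$, then $\Lambda'_\chi\circ I_v$ is supported at the fixed point of $S$, and $\Gamma_v=0$. There are, however, simple sufficient conditions.

**5.7. Proposition.** *The pairing is regular in each of the following cases.*

a) *Every complex point of $Y'$ that does not lie in an open $S$-orbit satisfies the alternative in (5.1).*

b) *$H=G=GL(n)$ acts diagonally on a product $Y_0$ of its own flag varieties, and has an open orbit on $Y_0\times Y'$.*

**Proof:** For a), take $z\in\mathcal X\otimes\mathbb C$ with coordinates linearly independent over $\mathbb Q$, and let $y\in Y'$ correspond to $P'_z$. The group $S_y^0$ maps to $T$ both through $P'_z$ and through $S$. The quotient of these two maps, together with $a$, maps it onto the product of a subtorus of $T$ and a subgroup of $\mathbb G_a$. On the Lie algebra of $S_y$ we have $dz_P=\xi_z=dz_S+da$, so both factors are trivial. Hence $y$ lies in an open orbit, which is (2.3).

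For b) we use the rigidity argument from the additive Deligne-Simpson problem (cf. [4]). Choose generic characters $\zeta_i$ of the parabolic subalgebras of all the factors, with sum zero on scalars. At a point of the open orbit in $Y_0\times Y$ there are semisimple matrices $A_i$, with sum zero, whose trace forms restrict to the $\zeta_i$. The open orbit in $Y_0\times Y'$ gives matrices $A'_i$ in the same conjugacy classes, also with sum zero.

The dimensions of these classes add up to $2n^2-2$. So the complex
$$\mathfrak{gl}(n)\to\bigoplus_i\{A'_iX-XA_i\mid X\in\mathfrak{gl}(n)\}\to\mathfrak{gl}(n)$$
has Euler characteristic 2, and there is a nonzero map that intertwines the two tuples in one direction or the other.

The sum of the matrices has trace zero on the kernel of this map. By genericity, the eigenvalue multiplicities on the kernel are proportional to those on $\mathbb C^n$. But the latter form a primitive vector, because $2n^2$ minus the sum of the dimensions of the classes is an integral quadratic form in them with the value 2. So the kernel is zero, and the tuples are conjugate. The last $A_i$ is of the form $\xi_z$, and its opposite flag therefore lies in an open $S$-orbit. $\square$

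In case b), the functional equation thus holds, with archimedean boundary values, whenever both pairings are defined. For example, pair a cusp form on $GL(n)$ with two degenerate Eisenstein distributions of types
$$(m,m),\ (m,m-1,1);\qquad(m+1,m),\ (m,m,1);\qquad\text{or}\qquad(4,2),\ (2,2,2).$$
In each case the triple product of flag varieties has dimension $n^2-1$, and it has finitely many orbits for every ordering of the blocks [15]. The generic isotropy group is the unit group of a one dimensional algebra, and so is the center. Theorem 5.6 therefore applies to either Eisenstein distribution.

Garrett's triple product gives an example with the Siegel parabolic of $GSp(6)$. There $S$ acts on symmetric $3\times3$ matrices by translating the diagonal entries and rescaling, and the open orbit consists of the matrices with nonzero off-diagonal entries. If $P$ and $P'$ fix two such matrices $X$ and $X'$, then (2.2) holds for a suitable $z$ exactly when $(X-X')^{-1}$ has zero diagonal. This can be arranged, so the pairing is regular.

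We conclude with the exterior square pairing of [16]. Here $H$ is the Shalika subgroup of $G_0=GL(2n)$, $Y=\mathbb P^{n-1}$, and $S$ is the diagonal torus of $G=GL(n)$. A boundary point of $Y'$ has a vanishing coordinate, and the corresponding factor of $S$ verifies (5.1). So the theorem applies to every $\Sigma$.

Let $W_{0,v}$ be unitarily induced from characters $\eta_{1,v},\dots,\eta_{2n,v}$ of the lower triangular Borel subgroup, and use the base point $\operatorname{diag}(1,w_{\mathrm{long}})$. For Hecke characters $\eta,\omega$ and a Schwartz-Bruhat function $\Phi$ on $\mathbb A^n$, write the Eisenstein series as
$$\eta(\det g)\,|\det g|^s\int_{F^*\backslash\mathbb A^*}\sum_{x\in F^n-\{0\}}\Phi(txg)\,\omega(t)|t|^{ns}\,d^*t.$$
Poisson summation turns it into the series on $Y'$ attached to $\widehat\Phi$, and locally the Fourier transform induces a scalar multiple of $I_v$. With the base point $(1,\dots,1)$ on both projective spaces, $\Lambda$ and $\Lambda'$ are $n$-fold Tate integrals, as in [10]. The functional equation becomes
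$$\mathcal P\big(\tau,E_s(\Phi^\Sigma)\big)=\prod_{v\in\Sigma}\ \prod_{j=1}^n\gamma\big(s,\ \eta_{j,v}\,\eta_{2n+1-j,v}\,\eta_v,\ \psi_v\big)\cdot\mathcal P\big(\tau,E'_s(\widehat\Phi^\Sigma)\big).\tag{5.8}$$
For $F=\mathbb Q$ and $\Sigma=\{\infty\}$, these are the $n$ factors $G_\delta$ found by Miller and Schmid.
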